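\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{OldTheorem}{Theorem}
\renewcommand{\theOldTheorem}{\Alph{OldTheorem}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ZT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ZR}{\mathbb R}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bk}{\mathbf k}
\newcommand{\bx}{\mathbf x}
\newcommand{\bv}{\mathbf v}
\newcommand{\ind}[1]{\mathbf 1[#1]}

\begin{document}

\title[The exponential estimate for square partial sums]{A short proof of the exponential estimate for square partial sums of multiple Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the exponential estimate of Karagulyan and Mkoyan for the square partial sums of multiple Fourier series and their conjugates. A single identity writes each of these sums as a constant plus $2d$ one-dimensional partial sums of fixed integrable functions.
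\end{abstract}

\maketitle

\section{Introduction}

Let $\ZT=\ZR/2\pi\ZZ$. For $f\in L^1(\ZT^d)$ and $\bk=(k_1,\ldots,k_d)\in\ZZ^d$ put
\[
\hat f(\bk)=\frac1{(2\pi)^d}\int_{\ZT^d}f(\bx)e^{-i\bk\cdot\bx}\,d\bx,\qquad |\bk|_\infty=\max_l|k_l|.
\]
The square partial sums of the Fourier series of $f$ and of its conjugate series are
\[
S_nf(\bx)=\sum_{|\bk|_\infty\le n}\hat f(\bk)e^{i\bk\cdot\bx},\qquad
\tilde S_nf(\bx)=\sum_{|\bk|_\infty\le n}\ \prod_{l=1}^d(-i\sgn k_l)\,\hat f(\bk)e^{i\bk\cdot\bx}.
\]
Set $\Log_{d-1}(u)=|u|(\log^+|u|)^{d-1}$, which means $|u|$ when $d=1$. We work in the Orlicz space $\Log_{d-1}(L)(\ZT^d)$, and $\|\cdot\|$ without a subscript is its Luxemburg norm
\[
\|f\|=\inf\Big\{\lambda>0:\ \int_{\ZT^d}\Log_{d-1}(f/\lambda)\le1\Big\}.
\]
Implied constants in $\lesssim$, and constants denoted by $C$, depend at most on $d$.

The one-dimensional sums of an integrable function need not be bounded in $L^1$, but they are exponentially integrable off a small set. Estimates of this kind go back to Hunt \cite{Hunt}. Karagulyan gave them the following form, in which $M$ is the Hardy--Littlewood maximal operator.

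\begin{OldTheorem}[\cite{Kar2}]\label{TA}
There is an absolute constant $c>0$ such that
\[
\sup_{n\ge1}\int_\ZT\exp\Big(c\,\frac{|S_nf|+|\tilde S_nf|}{Mf}\Big)\lesssim1,\qquad 0\ne f\in L^1(\ZT).
\]
\end{OldTheorem}

Rectangular sums of double series were treated in \cite{Kar1}, with a square root in the exponent. Karagulyan and Mkoyan showed that for square sums the full exponential survives in every dimension. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[\cite{KM}]\label{T1}
Let $d\ge1$ and $0\ne f\in\Log_{d-1}(L)(\ZT^d)$. Then some measurable function $F>0$ on $\ZT^d$ satisfies
\begin{align}
&|\{F>\lambda\}|\lesssim\|f\|/\lambda,\qquad\lambda>0,\label{weak}\\
&\int_{\ZT^d}\exp\Big(\frac{|S_nf|+|\tilde S_nf|}{F}\Big)\lesssim1,\qquad n=1,2,\ldots.\label{exp}
\end{align}
\end{theorem}

\begin{cor}[\cite{KM}]\label{C1}
For such $f$ and any $\varepsilon>0$ there is a set $E\subset\ZT^d$ with $|\ZT^d\setminus E|<\varepsilon$ and
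\[
\sup_{n\ge1}\int_E\exp\Big(\gamma\varepsilon\,\frac{|S_nf|+|\tilde S_nf|}{\|f\|}\Big)\lesssim1,
\]
where $\gamma=\gamma(d)>0$.
\end{cor}

The proof in \cite{KM} first replaces the Dirichlet kernels by modified ones and estimates the error. It then runs an induction on the dimension, using a cotangent identity and three cases at each step. This method originates with Sj\"olin \cite{Sjo}, and the induction starts from the inequality of \cite{Kar2} that underlies Theorem \ref{TA}. A reduction to one dimension at the same cost of $d-1$ logarithms was obtained by Antonov \cite{Ant} for almost everywhere convergence.

We argue on the frequency side, with no induction and no error terms. We cut the cube into $2d$ pyramids with vertex at the origin, an idea used in $L^p$ by Tevzadze \cite{Tev} and Fefferman \cite{Fef}. Each pyramid has $2(d-1)$ lateral faces, and cutting along them one after another would cost $2(d-1)$ logarithms. The main observation (Lemma \ref{L2}) is that two opposite faces cost only one logarithm, because for $r\ge0$ the condition $|a|\le r$ is expressed by a \emph{sum} of half-line indicators. The formula fails for $r<0$, but the one-dimensional partial sum never uses those frequencies.

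The other two lemmas are classical in method. Lemma \ref{L1} is Yano's extrapolation \cite{Yano}. Lemma \ref{L3} is a weaker substitute for Theorem \ref{TA}, obtained from the Calder\'on--Zygmund decomposition \cite{CZ} in the spirit of \cite{Hunt}. We prove both, so that neither Theorem \ref{TA} nor any lemma of \cite{KM} is needed.

\section{Notations and lemmas}

We write $\ind{\cdot}$ for the indicator of a condition. For a finite interval $J\subset\ZZ$ and $g\in L^1(\ZT)$ let $S_Jg(x)=\sum_{k\in J}\hat g(k)e^{ikx}$. For functions on $\ZT^d$, a superscript $(j)$ means that a one-dimensional operator acts in the variable $x_j$. Since $|u|\le e+\Log_{d-1}(u)$, we have $\|f\|_1\lesssim\|f\|$.

We use three textbook facts about the conjugate function
\[
\tilde h(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_\ZT h(y)\cot\frac{x-y}2\,dy,
\]
due to M.~Riesz, Kolmogorov and Zygmund respectively (see \cite[Chaps.~IV and VII]{Zyg}):
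\begin{align}
&\|\tilde h\|_p\lesssim(p-1)^{-1}\|h\|_p,\qquad 1<p\le2,\label{R}\\
&|\{|\tilde h|>\lambda\}|\lesssim\|h\|_1/\lambda,\qquad\lambda>0,\label{K}\\
&\int_\ZT\exp(|\tilde h|/2)\lesssim1\qquad\text{if }\|h\|_\infty\le1.\label{Z}
\end{align}
The factor $1/2$ in \eqref{Z} allows $h$ to be complex valued.

A \emph{half-space indicator} is a function $\bk\mapsto\ind{\bv\cdot\bk>a}$ on $\ZZ^d$, where $\bv\in\ZZ^d\setminus\{\mathbf 0\}$ and $a\in\ZZ$.

\begin{lemma}\label{L1}
Let $\chi$ be a product of $d-1$ half-space indicators, and let $f\in\Log_{d-1}(L)(\ZT^d)$. Then there is $g\in L^1(\ZT^d)$ with $\hat g=\chi\hat f$ and $\|g\|_1\lesssim\|f\|$.
\end{lemma}

\begin{proof}
Let $1<p\le2$. By \eqref{R} and modulation, the projection of $L^p(\ZT)$ onto the frequencies greater than $a$ has norm $\lesssim(p-1)^{-1}$. For a trigonometric polynomial $\varphi$ on $\ZT^d$, this projection maps $t\mapsto\varphi(\bx+t\bv)$ to $t\mapsto\psi(\bx+t\bv)$, where $\hat\psi(\bk)=\ind{\bv\cdot\bk>a}\hat\varphi(\bk)$. Integrating the $p$-th powers in $t$ and $\bx$ gives $\|\psi\|_p\lesssim(p-1)^{-1}\|\varphi\|_p$. So the operator $P$ with multiplier $\chi$ has norm $\lesssim(p-1)^{-(d-1)}$ on $L^p(\ZT^d)$.

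Assume $\|f\|=1$. Let $A_1=\{|f|\le e\}$ and $A_m=\{e^{m-1}<|f|\le e^m\}$ for $m\ge2$, and put $f_m=f\mathbf 1_{A_m}$. Taking $p=1+1/m$, we get
\[
\|Pf_m\|_1\lesssim\|Pf_m\|_p\lesssim m^{d-1}e^m|A_m|^{m/(m+1)}\lesssim m^{d-1}\big(e^m|A_m|+e^{-m}\big).
\]
For the last step, consider separately the cases $|A_m|>e^{-2(m+1)}$ and $|A_m|\le e^{-2(m+1)}$. Hence $\sum_m\|Pf_m\|_1\lesssim1+\int\Log_{d-1}(f)\le2$, and we take $g=\sum_mPf_m$.
\end{proof}

The next lemma is the whole reduction to one dimension. Put $J_{n,s}=\{k\in\ZZ:1\le sk\le n\}$ for $s=\pm1$.

\begin{lemma}\label{L2}
Let $f\in\Log_{d-1}(L)(\ZT^d)$, and let $(T_n)$ be either of the sequences $(S_n)$, $(\tilde S_n)$. There are a constant $c\in\{\hat f(\mathbf 0),0\}$ and functions $g_{j,s}$ with $\|g_{j,s}\|_1\lesssim\|f\|$, all independent of $n$, such that almost everywhere
\begin{equation}\label{rep}
T_nf=c+\sum_{j=1}^d\sum_{s=\pm1}S^{(j)}_{J_{n,s}}g_{j,s},\qquad n=1,2,\ldots.
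\end{equation}
\end{lemma}

\begin{proof}
The multiplier of $T_n$ is $\ind{|\bk|_\infty\le n}\prod_l\sigma(k_l)$, where
\[
\sigma(a)=1=\ind{a>0}+\ind{-a>-1}\quad\text{or}\quad\sigma(a)=-i\,\ind{a>0}+i\,\ind{-a>0}.
\]
For all integers $a,r$ define
\[
w(a,r)=\sigma(a)-\sigma(1)\ind{a>r}-\sigma(-1)\ind{-a>r}.
\]
Then
\begin{equation}\label{w}
w(a,r)=\sigma(a)\ind{|a|\le r}\qquad\text{whenever }r\ge0.
\end{equation}
Consider the functions
\[
\mu_{j,s}(\bk)=\sigma(s)\prod_{l<j}w(k_l,sk_j-1)\prod_{l>j}w(k_l,sk_j),\qquad\bk\in\ZZ^d.
\]
Each of the $d-1$ factors $w$ is a combination of four half-space indicators with coefficients of modulus one. So Lemma \ref{L1} provides functions $g_{j,s}$ with $\hat g_{j,s}=\mu_{j,s}\hat f$ and $\|g_{j,s}\|_1\lesssim\|f\|$.

Suppose $sk_j\ge1$. By \eqref{w}, $\mu_{j,s}(\bk)$ equals $\prod_l\sigma(k_l)$ if $j$ is the first index with $|k_j|=|\bk|_\infty$, and it equals $0$ otherwise. Every $\bk\ne\mathbf 0$ has exactly one such first index. Therefore
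\[
\ind{|\bk|_\infty\le n}\prod_{l=1}^d\sigma(k_l)=\sigma(0)^d\,\ind{\bk=\mathbf 0}+\sum_{j=1}^d\sum_{s=\pm1}\ind{k_j\in J_{n,s}}\,\mu_{j,s}(\bk).
\]
Multiplying by $\hat f(\bk)$, we see that the two sides of \eqref{rep}, with $c=\sigma(0)^d\hat f(\mathbf 0)$, are integrable functions with the same Fourier coefficients.
\end{proof}

It remains to estimate one-dimensional sums. Below we agree that $0/0=0$.

\begin{lemma}\label{L3}
To each $g\in L^1(\ZT)$ one can assign a measurable function $Ng\ge0$ such that, for all $\lambda>0$ and all finite intervals $J\subset\ZZ$,
\begin{equation}\label{N}
|\{Ng>\lambda\}|\lesssim\frac{\|g\|_1}\lambda,\qquad\int_\ZT\exp\Big(\frac{|S_Jg|}{Ng}\Big)\lesssim1.
\end{equation}
Moreover, $N^{(j)}g$ is measurable on $\ZT^d$ for every $g\in L^1(\ZT^d)$.
\end{lemma}

\begin{proof}
Put $N0=0$. By homogeneity it is enough to define $Ng$ when $\|g\|_1=1$. Fix $\lambda\ge1$, and let $I$ run over the maximal dyadic arcs on which the mean of $|g|$ exceeds $\lambda$. These means are at most $2\lambda$, we have $\sum|I|\le1/\lambda$, and $|g|\le\lambda$ a.e.\ off $\bigcup I$. Let $y_I$ be the centre of $I$, let $3I$ be the concentric arc of triple length, and let $\rho$ be the distance on $\ZT$. Set
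\[
\Delta(x)=\sum_I\frac{|I|\,\ind{x\notin3I}}{\rho(x,y_I)^2}\int_I|g|,\qquad
\Omega_\lambda=\{\Delta>\lambda\}\cup\bigcup_I3I.
\]
Since $\|\Delta\|_1\lesssim\sum_I\int_I|g|\le1$, we have $|\Omega_\lambda|\lesssim1/\lambda$.

This one set serves every $h$ with $|h|=|g|$. Indeed, let $u$ be $h$ with its values on each $I$ replaced by its mean over $I$, so that $\|u\|_\infty\le2\lambda$. The function $b_I=(h-u)\mathbf 1_I$ has mean zero, and $\|b_I\|_1\le2\int_I|g|$. Thus, for $x\notin3I$,
\[
|\tilde b_I(x)|=\frac1{2\pi}\Big|\int_Ib_I(y)\Big(\cot\frac{x-y}2-\cot\frac{x-y_I}2\Big)dy\Big|\lesssim\frac{|I|}{\rho(x,y_I)^2}\int_I|g|.
\]
By \eqref{K}, $\tilde h=\tilde u+\sum_I\tilde b_I$ with convergence in measure. Hence $|\tilde h|\le|\tilde u|+C\lambda$ a.e.\ off $\Omega_\lambda$, and \eqref{Z} gives $\int_{\ZT\setminus\Omega_\lambda}\exp(|\tilde h|/(4\lambda))\lesssim1$.

Now let $J=\{a,\ldots,b-1\}$ and $h_k(y)=e^{-iky}g(y)$. The formula
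\[
\sum_{k\in J}e^{ikt}=\frac12\big(e^{iat}-e^{ibt}\big)\Big(1+i\cot\frac t2\Big)
\]
shows that $|S_Jg|\le1+\frac12(|\tilde h_a|+|\tilde h_b|)$. By convexity,
\begin{equation}\label{level}
\int_{\ZT\setminus\Omega_\lambda}\exp\Big(\frac{|S_Jg|}{4\lambda}\Big)\lesssim1.
\end{equation}

Let $m(x)$ be the least integer $m\ge0$ with $x\notin\Omega_{2^m}$, and put $Ng(x)=8\cdot2^{m(x)}$. We have $|\{x:m(x)\ge m\}|\lesssim2^{-m}$, which is the first bound in \eqref{N}. The Cauchy--Schwarz inequality and \eqref{level} give the second:
\[
\int_\ZT\exp\Big(\frac{|S_Jg|}{Ng}\Big)\le\sum_{m\ge0}|\{x:m(x)=m\}|^{1/2}\bigg(\int_{\ZT\setminus\Omega_{2^m}}\exp\Big(\frac{|S_Jg|}{4\cdot2^m}\Big)\bigg)^{1/2}\lesssim\sum_{m\ge0}2^{-m/2}.
\]
Finally, $Ng(x)$ is built by countably many measurable operations from $x$ and the integrals of $|g|$ over dyadic arcs. For $g\in L^1(\ZT^d)$ these integrals are measurable in the remaining variables, so $N^{(j)}g$ is measurable.
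\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume $\|f\|=1$. Applying Lemma \ref{L2} to both sequences, we get
\[
|S_nf|+|\tilde S_nf|\le C+\sum_{\nu=1}^{4d}W_{n,\nu},\qquad W_{n,\nu}=\big|S^{(j_\nu)}_{J_{n,s_\nu}}g_\nu\big|,
\]
where $j_\nu$, $s_\nu$ and $g_\nu$ do not depend on $n$, and $\|g_\nu\|_1\lesssim1$. Put
\[
F_\nu=N^{(j_\nu)}g_\nu,\qquad F=1+\sum_{\nu=1}^{4d}F_\nu.
\]
Integrating \eqref{N} over the variables other than $x_{j_\nu}$ yields
\[
|\{F_\nu>\lambda\}|\lesssim1/\lambda,\qquad\int_{\ZT^d}\exp(W_{n,\nu}/F_\nu)\lesssim1.
\]
The first bound implies \eqref{weak}, since $\ZT^d$ has finite measure. The second implies \eqref{exp}, because
\[
\exp\Big(\frac{|S_nf|+|\tilde S_nf|}F\Big)\le\exp\Big(C+\max_\nu\frac{W_{n,\nu}}{F_\nu}\Big)\le e^C\sum_{\nu=1}^{4d}\exp\Big(\frac{W_{n,\nu}}{F_\nu}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
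Take $E=\{F\le\|f\|/(\gamma\varepsilon)\}$. If $\gamma$ is small enough, then \eqref{weak} gives $|\ZT^d\setminus E|<\varepsilon$. The integral bound follows from \eqref{exp}.
\end{proof}

\begin{remark}
If one quotes the one-dimensional results of \cite{Kar2}, as is done in \cite{KM}, then Lemma \ref{L3} can be omitted. Indeed, on $\ZT$ we have $S_{J_{n,s}}g=\frac12(S_ng-\hat g(0)+si\tilde S_ng)$ and $|\hat g(0)|\le Mg$. So by Theorem \ref{TA} we may use $N=CM$ in the proof above, which then rests on Lemmas \ref{L1} and \ref{L2} alone.
\end{remark}

\begin{remark}
Our $\tilde S_n$ is the usual conjugate sum, which is the one estimated in the proofs of \cite{KM}. The arXiv version of that paper displays the conjugate series as $\sum_{\bk\ne\mathbf 0}\overline{\hat f(\bk)}e^{-i\bk\cdot\bx}$. The square partial sums of this series have modulus $|S_nf-\hat f(\mathbf 0)|$, so Theorem \ref{T1} holds for them too, with $2F+\|f\|$ in place of $F$.
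\end{remark}

\end{document}
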